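# SIMULTANEOUS RUIN AND OVERSHOOTS FOR MULTIVARIATE LÉVY INSURANCE RISK PROCESSES BEYOND THE CRAMÉR CASE

Claude

*Autonomous unpublished manuscript*

We find the exact asymptotics of the probability that all components of a $d$-dimensional Lévy risk process are ruined at the same time, without Cramér's condition. The result holds for almost every choice of premiums and reserve proportions when the Lévy measure is built from exponentially tempered, regularly varying densities. The one-dimensional alternative between a change of drift and a single large claim breaks down. Ruin is caused either by a changed drift together with up to $d-1$ large claims, or by up to $d$ large claims in bounded time. We identify the combinations that occur, compute their weights, and obtain limit laws for the overshoot, the ruin time and the large claims.

**1. Introduction.** An insurer with several lines of business wants to know how likely it is that all of them are in deficit at once, and what brings this about. Let $X$ be a Lévy process in $\mathbb R^d$ whose coordinates are the claims less the premiums of the $d$ lines. Let the initial reserves be $ub$, where $b\in(0,\infty)^d$. With inequalities between vectors read coordinatewise, the time and probability of *simultaneous ruin* are

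$$\tau(u)=\inf\{s\ge0:X_s>ub\},\qquad \psi(u)=\mathbb P(\tau(u)<\infty).\tag{1.1}$$

We study exponentially bounded claims, and write $\varphi(\theta)=\log\mathbb Ee^{\theta\cdot X_1}$.

It helps to recall the case $d=1$, $b=1$, where there are two regimes.

(i) In the *Cramér case*, $\varphi$ has a positive root $\theta$ inside its domain and $\psi(u)\sim Ce^{-\theta u}$; see Bertoin and Doney [4]. Ruin takes a time of order $u$ and is due to a change of drift.

(ii) In the *convolution equivalent case*, the domain of $\varphi$ ends at a point where $\varphi$ is still negative. Klüppelberg, Kyprianou and Maller [14] showed that $\psi$ is then asymptotically proportional to the Lévy tail, and found the limit law of the overshoot. Ruin takes a bounded time and is due to one claim [10].

For $d\ge2$, logarithmic asymptotics go back to Collamore [6], and Avram, Palmowski and Pistorius [2] treated two lines sharing the same claims. Pan and Borovkov [17], for random walks, and Borovkov and Palmowski [5], for Lévy processes, proved that

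$$\psi(u)\sim Cu^{-(d-1)/2}e^{-u\theta\cdot b}.\tag{1.2}$$

Here $\theta$ maximizes $\theta\cdot b$ subject to $\varphi(\theta)\le0$, and it is assumed to be positive and interior to the domain of $\varphi$. For heavy-tailed multivariate claims see [7, 11]. To our knowledge, case (ii) has had no multivariate counterpart.

The assumption behind (1.2) is more restrictive than it looks. It can fail for an open set of $b$ even when the lines are independent and each of them is in the Cramér case (Section 6.1).

Our purpose is to remove it. We work with a class of Lévy measures that is closed under independent sums and linear maps. It contains the multivariate normal inverse Gaussian laws, and factor and common shock models with tempered stable, gamma or bounded claims. For each such process, and almost every choice of premiums and of $b$, we prove that

$$\psi(u)\sim C_\theta\,e^{-u\theta\cdot b}\sum_J\Gamma_J(u).\tag{1.3}$$

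The sum is finite and runs over *scenarios*, which are minimal sets of directions in which large claims must occur. Each $\Gamma_J$ is an explicit regularly varying function. Formula (1.2) is the case $J=\varnothing$. In the other cases, large claims in several directions may be needed, and they may cooperate with a change of drift.

Sections 2 and 3 introduce exponential tilting, the class of Lévy measures and the scenarios. Section 4 states the main results under a regularity condition, and Section 5 shows that this condition holds almost everywhere. Section 6 contains examples and comments, and Section 7 the proofs.

**2. Exponential tilting.** Throughout, $X_0=0$, the Lévy measure of $X$ is $\Pi$, and $X$ is *nonlattice*: $|\mathbb Ee^{iv\cdot X_1}|<1$ for $v\ne0$. We write $e_i$ for the unit vectors and $\mathbf 1$ for their sum. The letters $a$ and $C$ denote positive constants that may change from line to line.

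DEFINITION 2.1 (Lundberg vector). Let $\Theta=\{\theta\ge0:\varphi(\theta)\le0\}$. A maximizer of $\theta\cdot b$ over $\Theta$ is a *Lundberg vector*. For a nonzero $\theta\in\Theta$, put

$$\kappa=-\varphi(\theta)\ge0,\qquad I=\{i:\theta_i>0\},\qquad D=|I|.$$

For $x\in\mathbb R^d$, let $x'\in\mathbb R^D$ consist of the coordinates in $I$, and $x''$ of the others. As $\theta\cdot x$ depends only on $x'$, we also write $\theta\cdot z$ for $z\in\mathbb R^D$.

DEFINITION 2.2 (Tilted law). The law $\mathbb P^\theta$ is defined by

$$\mathbb E\Phi=e^{-\kappa s}\,\mathbb E^\theta[e^{-\theta\cdot X_s}\Phi]\tag{2.1}$$

for nonnegative functionals $\Phi$ of the path up to time $s$. Under $\mathbb P^\theta$, $X$ is a Lévy process with Lévy measure $e^{\theta\cdot y}\Pi(dy)$.

Strict convexity gives $\varphi(\theta/2)<0$, so $\theta\cdot X_s\to-\infty$ a.s. under $\mathbb P$. Thus $X'$ is transient, and we denote its potential measure by

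$$U(dz)=\int_0^\infty\mathbb P(X'_s\in dz)\,ds.$$

When $\kappa=0$, strict convexity also gives $\mathbb E^\theta\theta\cdot X_1>0$.

**3. Tempered measures, channels and scenarios.** The following class contains the models we have in mind.

DEFINITION 3.1 (Tempered Lévy measure). We call $\Pi$ *tempered* if it is a finite sum $\Pi_0+\Pi_1+\Pi_2+\cdots$ of the following kind.

(i) The set $\mathcal D_0=\{\theta:\int_{|y|>1}e^{\theta\cdot y}\Pi_0(dy)<\infty\}$ is open.

(ii) Each other term is the image, under a nonzero linear map $M:\mathbb R^p\to\mathbb R^d$, of a measure

$$\ell(y)e^{-\lambda(y)}1_{\{|y|>1\}}\,dy.$$

The function $\lambda$ is positive, positively homogeneous of degree one and $C^2$ off the origin, and its Hessian at $y$ is positive definite on $y^\perp$. The function $\ell$ is bounded, and $\ell(ry)/\ell_0(r)\to\ell_1(y)$ as $r\to\infty$, uniformly on $|y|=1$. Here $\ell_1$ is continuous and positive, $\ell_0$ is regularly varying with index $-\beta$, and

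$$\gamma:=\beta-(p-1)/2\in(1,\infty)\setminus\{2\}.$$

All these data may depend on the term. When $p=1$, the line is replaced by $(0,\infty)$.

When a tempered measure is tilted as far as possible, it becomes heavy-tailed along certain rays. The next definition records the structure we need.

DEFINITION 3.2 (Channel). A *channel* with direction $\xi\ne0$ is the image of a measure $f(r)\,dr\,Q^r(dw)$ on $(1,\infty)\times\mathbb R^d$ under the map $(r,w)\mapsto r\xi+\sqrt r\,w$, where:

(i) $f$ is bounded and regularly varying with index $-\gamma<-1$;

(ii) the $Q^r$ are probability measures on a fixed subspace $E$, with densities bounded by $Ce^{-a|w|}$;

(iii) these densities converge uniformly, as $r\to\infty$, to a centered Gaussian density on $E$, whose covariance we denote by $\Sigma$.

We allow $E=\{0\}$. The number $r$ is the *length* of the jump.

Fix $b>0$ and a nonzero $\theta\in\Theta$. Our first condition is as follows.

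**(A)** For some $k\ge0$, $e^{\theta\cdot y}\Pi(dy)=\Lambda_0+\Lambda_1+\dots+\Lambda_k$. Here $\int_{|y|>1}e^{a|y|}\Lambda_0(dy)<\infty$ for some $a>0$, and each $\Lambda_j$, $j\ge1$, is a channel, with data $\xi_j,f_j,\gamma_j,Q_j^r,E_j,\Sigma_j$ and with $\theta\cdot\xi_j>0$. If $\kappa=0$, then $\gamma_j>2$ for every $j$.

Put $m=\mathbb E^\theta X_1$ if $\kappa=0$, and $m=0$ if $\kappa>0$. Let

$$x(t,r)=tm+\sum_{j=1}^kr_j\xi_j,$$

$$\Delta=\{(t,r)\in[0,\infty)^{1+k}:\ \kappa t=0,\ x'(t,r)=b',\ x''(t,r)\ge b''\}.\tag{3.1}$$

A point of $\Delta$ is a way to be ruined: follow the tilted drift for time $tu$, and make jumps $r_ju\xi_j$. Since $\theta\cdot x(t,r)=\theta\cdot b$ on $\Delta$, it is a compact polytope.

The *generators* are the vectors $\xi_1,\dots,\xi_k$, the vectors $-e_i$ for $i\notin I$, and, if $\kappa=0$, the vector $m$. Each point of $\Delta$ expresses $b$ as a nonnegative combination of the generators. Our second condition is one of general position.

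**(B)** The polytope $\Delta$ is nonempty, and at each of its points:

(i) the generators with positive coefficient have the same linear span as all the generators;

(ii) if $\kappa=0$, then $t>0$;

(iii) if $\kappa>0$, then the $\xi_j'$ and $E_j'$ with $r_j>0$ together span $\mathbb R^D$.

DEFINITION 3.3 (Regular pair). The pair $(\theta,b)$ is *regular* if (A) and (B) hold.

Every generator is an outer normal to $\Theta$ at $\theta$. For $m$ this is Jensen's inequality. For $\xi_j$ it holds because $\varphi(\theta+v)=\infty$ when $v\cdot\xi_j>0$. Hence in a regular pair $\theta$ is automatically a Lundberg vector.

DEFINITION 3.4 (Scenario). For $K\subset\{1,\dots,k\}$, let $\Delta_K$ be the part of $\Delta$ on which $r_j=0$ for all $j\notin K$. A *scenario* is a set $J$, possibly empty, that is minimal subject to $\Delta_J\ne\varnothing$.

We now attach a weight to each scenario of a regular pair. Let $L\subset\mathbb R^D$ be the span of $m',\xi_1',\dots,\xi_k'$, and let $n=\dim L$. Write $x^\perp$ for the orthogonal projection of $x'$ on $L^\perp$, and $\Sigma_j^\perp$ for the corresponding image of $\Sigma_j$. Define, on $L^\perp$,

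$$S(t,r)=t\operatorname{Cov}^\theta(X_1^\perp)+\sum_jr_j\Sigma_j^\perp,\tag{3.2}$$

omitting the first term if $\kappa>0$. When $\kappa=0$ that covariance is finite, because a channel jump projects to $\sqrt r\,w^\perp$ and $\gamma_j>2$. By (B), $S$ is positive definite on $\Delta$. Determinants on the zero space equal 1.

Suppose $\Delta_K\ne\varnothing$. Let $A_K$ be the affine space of all $(t,r)$ with $\kappa t=0$, $r$ supported in $K$, and $x'(t,r)=b'$. By (B)(i) there is a set $B\subset K$ such that the $\xi_j'$, $j\in B$, together with $m'$ if $\kappa=0$, form a basis of $L$. Let $\operatorname{vol}_B$ be the volume of the parallelepiped spanned by this basis. The coordinates $r_{K\setminus B}$ parametrize $A_K$, and we give $A_K$ the measure

$$d\sigma_K=dr_{K\setminus B}/\operatorname{vol}_B.$$

This is a fiber of Lebesgue measure under the map $x'$, so it does not depend on $B$. It is a point mass when $K=B$.

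DEFINITION 3.5 (Weights). For $K\subset\{1,\dots,k\}$, put

$$W_K(u)=u^{-(D+n)/2}\times\begin{cases}u\prod_{j\in K}u^2f_j(u),&\kappa=0,\\[2pt] \prod_{j\in K}uf_j(u),&\kappa>0.\end{cases}\tag{3.3}$$

For a scenario $J$, define a measure on $\Delta_J$ by

$$d\nu_J=\frac{\prod_{j\in J}r_j^{-\gamma_j}}{\sqrt{\det(2\pi S(t,r))}}\,d\sigma_J\times\begin{cases}t^{|J|},&\kappa=0,\\ |J|!\,\kappa^{-|J|-1},&\kappa>0.\end{cases}\tag{3.4}$$

Finally, put $\Gamma_J(u)=\nu_J(\Delta_J)W_J(u)$ and $\Gamma(u)=\sum_J\Gamma_J(u)$, the sum being over all scenarios.

LEMMA 3.6. *For each scenario $J$, we have $0<\nu_J(\Delta_J)<\infty$. For $i\notin I$, the set $\{x_i(t,r)=b_i\}$ is $\sigma_J$-null.*

PROOF. By minimality and compactness, the $r_j$, $j\in J$, are bounded away from zero on $\Delta_J$. So $\nu_J$ is finite.

Suppose $x_i=b_i$ at some point of $\Delta_J$. By (B)(i), $-e_i$ is a linear combination of the generators with positive coefficient there. A small change of the coefficients therefore gives a point of $\Delta_J$ with $x_i>b_i$. Thus $\{x_i=b_i\}$ is a proper affine subspace of $A_J$, or is empty. Averaging over $i$ gives a point of $\Delta_J$ at which all the inequalities defining it in $A_J$ are strict, so $\sigma_J(\Delta_J)>0$. $\square$

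**4. Main results.** In this section $(\theta,b)$ is a regular pair and $u\to\infty$. When $\kappa>0$, let

$$\Xi(v)=\int_{\mathbb R^D}e^{\theta\cdot y}\,\mathbb P(X_s'>y\text{ for some }s<v)\,dy,\qquad 0<v\le\infty.$$

THEOREM 4.1 (Ruin probability). *We have*

$$\psi(u)\sim C_\theta\,e^{-u\theta\cdot b}\,\Gamma(u),\tag{4.1}$$

*where $C_\theta\in(0,\infty)$ is the increasing limit, as $q\to\infty$, of*

$$C_q=q\int_{(0,\infty)^D}e^{-\theta\cdot z}\,\mathbb E\exp\Big(-q\int_0^\infty1_{\{z+X_s'>0\}}\,ds\Big)\,dz.\tag{4.2}$$

*If $\kappa>0$, then $C_\theta=\kappa\,\Xi(\infty)$.*

THEOREM 4.2 (Overshoot). *Conditionally on $\tau(u)<\infty$, each coordinate of $X''_{\tau(u)}-ub''$ tends to $\infty$ in probability, and $X'_{\tau(u)}-ub'$ converges in law. The limit $G$ is the unique probability measure satisfying*

$$C_\theta\,(G*U)(dz)=e^{-\theta\cdot z}\,\mathbb P^\theta(X_s'<z\text{ for some }s<\zeta)\,dz\quad\text{on }\mathbb R^D.\tag{4.3}$$

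*Here $\zeta$ is an independent exponential time of rate $\kappa$, infinite if $\kappa=0$.*

To describe the claims, we enlarge the probability space so that each jump carries a label in $\{0,\dots,k\}$ according to (A), and each channel jump carries its pair $(r,w)$. Given $\delta>0$, a channel jump is *large* if its length exceeds $\delta u$.

Given also $\varepsilon_u>0$, let $\mathcal E_J(s)$ be the following event. Up to time $s$ there is exactly one large jump in each channel $j\in J$, at time $s_j$ and of length $\rho_j$; there is no other large jump; and

$$\sup_{v\le s}\Big|X_v-vm-\sum_{j\in J}\rho_j\xi_j1_{\{s_j\le v\}}\Big|\le\varepsilon_uu.$$

Write $\operatorname{Gam}_j$ for the gamma law with shape $j$ and rate $\kappa$.

THEOREM 4.3 (Large claims and time of ruin). (i) *For every sufficiently small $\delta$ there are $\varepsilon_u\to0$ such that, for each scenario $J$ and each bounded continuous $g$,*

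$$\mathbb E\Big[g\Big(\frac{\tau(u)}u,\frac\rho u\Big);\mathcal E_J(\tau(u))\,\Big|\,\tau(u)<\infty\Big]=\frac{W_J(u)}{\Gamma(u)}\int g\,d\nu_J+o(1).\tag{4.4}$$

*In particular, ruin follows scenario $J$ with probability $\Gamma_J(u)/\Gamma(u)+o(1)$.*

(ii) *If $\kappa>0$, then for every $T>0$,*

$$\mathbb P(\tau(u)\le T\mid\tau(u)<\infty)=\sum_J\frac{\Gamma_J(u)}{\Gamma(u)}\int_0^T\frac{\Xi(T-s)}{\Xi(\infty)}\operatorname{Gam}_{|J|}(ds)+o(1).\tag{4.5}$$

REMARK 4.4. (i) By Carathéodory's theorem and (B)(ii), a scenario has at most $d-1$ elements if $\kappa=0$. It has between 1 and $d$ elements if $\kappa>0$.

(ii) If $k=0$, then $\kappa=0$, $n=1$, and $\Gamma(u)$ is a multiple of $u^{-(D-1)/2}$. For $D=d$ this is (1.2).

(iii) If $d=b=1$ and $\kappa>0$, then (4.1) becomes $\psi(u)\sim\kappa^{-1}\mathbb E[e^{\theta\sup_sX_s}]\,\Pi(u,\infty)$. This agrees with Theorem 4.1 and Proposition 5.3 of [14].

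**5. Regularity for tempered Lévy measures.** We now show that the conditions of Section 3 almost always hold. For a term $\Pi_i$, $i\ge1$, in Definition 3.1, put

$$\mathcal D_i=\{\theta:\theta\cdot My\le\lambda(y)\text{ for all }y\}.$$

Call the term *active* at $\theta\in\mathcal D_i$ if equality holds for some $y\ne0$.

PROPOSITION 5.1 (Channels of a tempered measure). *If $\Pi$ is tempered, then the domain of $\varphi$ is $\mathcal D=\bigcap_{i\ge0}\mathcal D_i$. At each $\theta\in\mathcal D$ the tilted Lévy measure has a decomposition as in* (A), *with one channel for each active term. That channel has the index $\gamma$ of Definition 3.1, and $\theta\cdot\xi>0$. Its direction $\xi$ generates the normal cone of $\mathcal D_i$ at $\theta$ and is a Lipschitz function of $\theta$. Moreover, $\mathbb R\xi+E$ is the range of $M$.*

Let $X^\circ$ be a nonlattice Lévy process with a tempered Lévy measure, and let $X_s=X_s^\circ-cs$, where $c\in\mathbb R^d$ is the vector of premium rates. Call $c$ *admissible* if $\mathbb EX_1$ has a negative coordinate and $\mathbb P(\theta\cdot X_1>0)>0$ for all nonzero $\theta\ge0$. The first requirement says that some line is profitable. If the second fails, simultaneous ruin is impossible.

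THEOREM 5.2 (Almost every portfolio is regular). *For Lebesgue almost every $(c,b)$ with $c$ admissible and $b>0$, the Lundberg vector $\theta$ is unique and nonzero, and $(\theta,b)$ is regular. Hence Theorems 4.1–4.3 apply, and in particular $e^{u\theta\cdot b}\psi(u)$ is regularly varying.*

**6. Examples.** The formulae simplify when the generators are linearly independent, since $\Delta$ is then a single point.

6.1. *Independent lines.* Let the lines be independent, with exponents $\varphi_i$. Suppose line $i$ has Lévy density $e^{-\alpha_iy}f_i(y)$ on $(1,\infty)$, where $\alpha_i>0$ and $f_i$ is bounded and regularly varying with index $-\gamma_i<-1$.

If $\kappa=-\sum_i\varphi_i(\alpha_i)>0$, then $\theta=(\alpha_1,\dots,\alpha_d)$ and, for every $b>0$,

$$\psi(u)\sim C_\theta\,\frac{d!}{\kappa^{d+1}}\prod_{i=1}^de^{-\alpha_ib_iu}f_i(b_iu).$$

Now suppose all $\gamma_i>2$. Let $J$ be a proper subset of $\{1,\dots,d\}$, and let $\theta$ satisfy

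$$\sum_i\varphi_i(\theta_i)=0,\qquad \theta_j=\alpha_j\ \ (j\in J),\qquad 0<\theta_i<\alpha_i\ \ (i\notin J).$$

Let $b=tm+\sum_{j\in J}r_je_j>0$ with $t,r_j>0$, and let $v_i$ be the variance of line $i$ at time 1 under $\mathbb P^\theta$. Then (4.1) reads

$$\psi(u)\sim C_\theta\,e^{-u\theta\cdot b}\,\frac{\prod_{j\in J}tu\,f_j(r_ju)}{(2\pi tu)^{(d-|J|-1)/2}}\Big(\prod_{i\notin J}v_i\cdot\sum_{i\notin J}\frac{m_i^2}{v_i}\Big)^{-1/2}.\tag{6.1}$$

The lines outside $J$ drift into ruin. Each line in $J$ drifts part of the way, and one claim does the rest.

For instance, take identical lines and choose the premium so that

$$0<(d-1)\varphi_1(\alpha_1)<-\min_{[0,\alpha_1]}\varphi_1.$$

Each line is then in the Cramér case. Yet for every proper subset $J$ the equations above have a solution with $m>0$. Thus each of the numbers $0,1,\dots,d-1$ of large claims occurs on an open set of reserves $b$.

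6.2. *Fully dependent claims.* Let $d\ge2$, and let $\Pi$ have density $\ell(y)e^{-\lambda(y)}$ for $|y|>1$, as in Definition 3.1 with $M$ the identity. Consider a regular pair with $\theta>0$ and independent generators. There are three possibilities:

$$e^{u\theta\cdot b}\psi(u)\sim\text{const}\times\begin{cases}u^{-(d-1)/2},&\theta\text{ interior to }\mathcal D,\\ u^{3/2}\ell_0(u),&\theta\in\partial\mathcal D,\ \kappa=0,\\ \ell_0(u),&\theta\in\partial\mathcal D,\ \kappa>0.\end{cases}$$

The power $3/2$ does not depend on the dimension. In the last case, $\psi(u)$ is asymptotic to $C_\theta\kappa^{-2}$ times the Lévy density at $ub$. The middle case requires $\gamma>2$, so it is absent for the normal inverse Gaussian process, where $\gamma=3/2$.

6.3. *Notes and comments.* The combination of a tilt with one large jump was established by Berger, Giacomin and Khatib [3] for a particular bivariate renewal process. One-jump asymptotics for multivariate exponential densities at a fixed time are due to Kaleta and Sztonyk [13]. The change in the decay of Green functions at the boundary of $\mathcal D$ is studied in [1, 12].

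Minimal sets of jumps are familiar from heavy-tailed large deviations [18]. The division of the coordinates into $I$ and its complement appears, for Brownian motion, in [8]. Proposition 7.4 below extends the renewal asymptotics of Ney and Spitzer [16] to our setting. Our passage from discrete observation to continuous time adapts a comparison in [5].

Our results have three limits. The prefactors are regularly varying, so for $d=1$ we cover only part of the convolution equivalent class of [14]. Claims without exponential moments are not included. Nor do we treat the null set of parameters left out in Theorem 5.2, which contains the transitions between regimes.

**7. Proofs.** We begin with a renewal theorem for the tilted process away from its mean direction. It rests on three lemmas. Until the proof of Proposition 5.1, $(\theta,b)$ is a regular pair.

Let $T_u=\log^2u$ if $\kappa>0$. If $\kappa=0$, let $T_u=C_0u$, where $C_0$ exceeds both $1+\max_\Delta t$ and $\theta\cdot b/|\varphi(\theta/2)|$. Let $\rho_j(s)$ be the total length of the large jumps in channel $j$ up to time $s$. We count the drift and the Gaussian component in the part of $X$ with label 0.

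LEMMA 7.1. *Let $\varepsilon,N>0$. For all sufficiently small $\delta$, with $\mathbb P^\theta$-probability $1-O(u^{-N})$,*

$$\Big|X_s-sm-\sum_j\rho_j(s)\xi_j\Big|\le\varepsilon\Big(u+\sum_j\rho_j(s)\Big)\qquad\text{for all }s\le T_u.\tag{7.1}$$

PROOF. Outside an event of probability $O(u^{-N})$, no channel jump before $T_u$ has $|w|>u^{1/4}$. A large jump then differs from $r\xi_j$ by at most $\delta^{-1/2}u^{-1/4}r$. The part of $X$ with label 0 has exponential moments. By Doob's inequality, it stays within $\varepsilon u/3$ of its mean up to time $T_u$, outside an event of exponentially small probability.

There remain the channel jumps $y$ with $r\le\delta u$ and $|w|\le u^{1/4}$. For large $u$ they satisfy $|y|\le C_1\delta u$, where $C_1=1+\max_j|\xi_j|$. We use the method of Fuk and Nagaev [9]. Choose $p<\min_j\gamma_j-1$, with $p\in(1,2]$ if $\kappa=0$ and $p\in(0,1]$ if $\kappa>0$. Choose $p_0>0$ with $T_uu^{p_0-p}\log^2u\to0$, and put $h=p_0\log u/(C_1\delta u)$.

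If $\kappa=0$, apply the bound $e^x-1-x\le|x|^pe^{|x|}$ to each coordinate of the centered sum of these jumps. If $\kappa>0$, apply $e^{|x|}-1\le|x|^pe^{|x|}$ to the sum of their norms. In either case the cumulant function at $\pm h$ and time $T_u$ is at most $CT_uh^pu^{p_0}$, which tends to 0. By Doob's inequality, a deviation of size $\varepsilon u/(3d)$ before $T_u$ has probability

$$O\big(u^{-p_0\varepsilon/(3dC_1\delta)}\big).$$

This is $O(u^{-N})$ for small $\delta$. The means that were subtracted add up to $sm+o(u)$. $\square$

We now fix some constants. Choose $\eta\in(0,1)$ so that $r_j>2\eta$ on $\Delta_J$ for every scenario $J$ and every $j\in J$, and so that $t>2\eta$ on $\Delta$ if $\kappa=0$.

There is an $\varepsilon_*>0$ with the following property. Suppose $(t,r)\ge0$, $\kappa t=0$, $r$ is supported in $K$, and the constraints on $x(t,r)$ in (3.1) hold up to an error $2\varepsilon_*(1+\sum_jr_j)$. Then

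$$\Delta_K\ne\varnothing\quad\text{and}\quad\operatorname{dist}((t,r),\Delta_K)<\eta.\tag{7.2}$$

Indeed, for small $\varepsilon_*$, taking the inner product with $\theta$ shows that such $(t,r)$ are bounded, and (7.2) follows by compactness.

Choose $N$ with $u^{1-N}=o(\Gamma(u))$. Take any $\delta<\eta$ for which Lemma 7.1 holds with $\varepsilon_*$ and $N$. Let $\varepsilon_u\to0$ sufficiently slowly, with $\varepsilon_u\ge1/\log u$.

In the next two lemmas, $F\ge0$ is continuous with compact support in $\mathbb R^D$, $z_u=o(\sqrt u)$, and $\Delta_K\neq\varnothing$. For $r\in(0,\infty)^K$, let the $\omega_j$ have laws $Q_j^{ur_j}$ and be independent of each other and of $X$. Put

$$V_u(r)=\sum_{j\in K}\big(ur_j\xi_j+\sqrt{ur_j}\,\omega_j\big).$$

Let $\mathcal B_u$ be the event that $X$ has a large jump before $T_u$, or $\sup_{s\le T_u}|X_s-sm|>\varepsilon_uu/2$, or $\max_j|\omega_j|>u^{1/4}$.

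LEMMA 7.2. *Let $\kappa=0$, and let $g$ be continuous with compact support in $(0,\infty)\times(0,\infty)^K$. Then*

$$u^{(D+n)/2}\int g(t,r)\,\mathbb E^\theta F\big(X'_{ut}+V_u'(r)-ub'-z_u\big)\,dt\,dr\to\int F\cdot\int_{A_K}\frac{g\,d\sigma_K}{\sqrt{\det(2\pi S)}}.\tag{7.3}$$

*If the expectation is restricted to $\mathcal B_u$, the limit is 0.*

PROOF. *Smoothing.* Write $X=Y+Z$, where $Y$ consists of the part with label 0 and of the channel jumps $y$, each kept independently with probability $e^{-r-|y|}$. The processes $Y$ and $Z$ are independent, and $Y$ has exponential moments. Also $Y$ is nonlattice, since it has the same Gaussian part as $X$ and an equivalent Lévy measure. The process $Z$ has finite mean, and $Z^\perp$ has finite variance. A tilde will denote centering.

Stone's local limit theorem [21] states that, uniformly in $v$,

$$s^{D/2}\,\mathbb E^\theta F(\tilde Y_s'+\sqrt s\,v)\to k_Y(v)\int F,$$

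where $k_Y$ is the centered Gaussian density with the covariance of $Y_1'$. For noninteger $s$, condition on the increment over the fractional part. The left side is also at most $Ce^{-a|v|}$ for $s\ge1$. To see this, split $\tilde Y'_s$ into two independent halves. One of them must have norm at least $(\sqrt s|v|-C)/2$, and the local limit theorem applies to the other.

The $\omega_j$ converge in law and have uniformly bounded exponential moments. Hence

$$H_u(t,r,v):=u^{D/2}\,\mathbb E^\theta F\Big(\tilde Y'_{ut}+\sum_{j\in K}\sqrt{ur_j}\,\omega_j'+\sqrt u\,v-z_u\Big)\to k(t,r,v)\int F,$$

uniformly in $(t,r)\in\operatorname{supp}g$ and $v$, and $H_u\le Ce^{-a|v|}$. Here $k(t,r,\cdot)$ is the centered Gaussian density with covariance $t\operatorname{Cov}^\theta(Y_1')+\sum_jr_j\Sigma_j'$. The left side of (7.3) equals

$$u^{n/2}\,\mathbb E^\theta\int g(t,r)\,H_u\big(t,r,\sqrt u\,(x'(t,r)-b')+\tilde Z'_{ut}/\sqrt u\big)\,dt\,dr.\tag{7.4}$$

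*Change of variables.* The variance of $Z$ may be infinite, but only within $L$, and we absorb those fluctuations into $t$ and $r_B$. Fix $r_{K\setminus B}$, and let $(t^*,r^*)$ be the corresponding point of $A_K$. Decompose

$$\tilde Z_s'=Z^0_s\,m'+\sum_{j\in B}Z_s^j\,\xi_j'+\tilde Z_s^\perp.$$

Substitute $s=ut$ and $r_j=r_j^*+v_j/\sqrt u-Z_s^j/u$ for $j\in B$, and put

$$v_0(s)=(s+Z_s^0-ut^*)/\sqrt u.$$

Then (7.4) becomes $\int\mathbb E^\theta\Upsilon_u\,dr_{K\setminus B}$, where

$$\Upsilon_u=\frac1{\sqrt u}\int_0^\infty ds\int_{\mathbb R^B}dv\ g\Big(\frac su,r\Big)H_u\Big(\frac su,r,\ v_0(s)m'+\sum_{j\in B}v_j\xi_j'+\frac{\tilde Z_s^\perp}{\sqrt u}\Big).$$

In particular, $|\Upsilon_u|\le Cu^{-1/2}\int_0^\infty e^{-a|v_0(s)|}ds$.

The Lévy process $s+Z_s^0$ has mean 1 and is transient. From any starting point, its occupation time of an interval of length $\sqrt u$ has mean at most $C\sqrt u$. By the Markov property, the second moment is at most $2C^2u$. So $\Upsilon_u$ is bounded in $L^2$, uniformly in $r_{K\setminus B}$. The part of $\Upsilon_u$ where $|v_0(s)|>R$ or $|v|>R$ has $L^2$ norm $O(e^{-aR})$.

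*Passage to the limit.* If $t^*\le0$, then $\Upsilon_u\to0$ in $L^1$ by the strong law, as $g$ vanishes for small $t$. Let $t^*>0$, and let $s_0$ be the first time that $v_0$ exceeds $-R-1$. The overshoots of $s+Z^0_s$ are tight: by the compensation formula, their tails are bounded by a multiple of its integrated Lévy tail. The strong Markov property and the strong law therefore give

$$\sup_{y\ge0}\frac{|v_0(s_0+y\sqrt u)+R+1-y|}{1+y}\to0\quad\text{in probability}.$$

Thus the image of $u^{-1/2}ds$ under $v_0$ converges in probability to Lebesgue measure on $[-R,R]$.

Uniformly over the times with $|v_0(s)|\le R$, we have $s/u\to t^*$ and $Z_s^j/u\to0$ in probability. By Donsker's theorem, $(\tilde Z_s^\perp-\tilde Z^\perp_{ut^*})/\sqrt u\to0$ in the same sense. Consequently

$$\Upsilon_u-\frac{g(t^*,r^*)}{\operatorname{vol}_B}\int F\cdot\int_Lk\big(t^*,r^*,y+\tilde Z^\perp_{ut^*}/\sqrt u\big)\,dy\to0\quad\text{in }L^1,$$

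the second term being read as 0 where $g$ vanishes. The last integral is the marginal density of $k$ on $L^\perp$, evaluated at $\tilde Z^\perp_{ut^*}/\sqrt u$. By the central limit theorem its mean tends to $\det(2\pi S(t^*,r^*))^{-1/2}$. Bounded convergence in $r_{K\setminus B}$ proves (7.3).

*The event $\mathcal B_u$.* It is contained in the union of two events. The first is that some $|\omega_j|>u^{1/4}$, or that before $T_u$ the process $Y$ has a large jump or $|\tilde Y|$ exceeds $\varepsilon_uu/4$. Its probability is smaller than any power of $u$, so it contributes $o(1)$. The second is the corresponding event for $Z$. It depends only on $Z$, and its probability tends to 0 if $\varepsilon_u\to0$ slowly enough. It contributes $o(1)$ by the $L^2$ bound on $\Upsilon_u$. $\square$

LEMMA 7.3. *Let $\kappa>0$, and let $g$ be continuous with compact support in $(0,\infty)^K$. Then*

$$u^{(D+n)/2}\int g(r)\,\mathbb E^\theta F\big(z+V_u'(r)-ub'\big)\,dr\tag{7.5}$$

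*is bounded uniformly in $z\in\mathbb R^D$ and large $u$. If $z=o(\sqrt u)$, it converges to the right side of* (7.3).

PROOF. The vector $\sum_{j\in K}\sqrt{r_j}\,\omega_j'$ has a density $k_u(r,\cdot)$ on $E'=\sum_{j\in K}E_j'$. It is obtained by integrating the joint density of the $\omega_j$ over the fibers of a linear map. So it is bounded by $Ce^{-a|\cdot|}$ and converges to a Gaussian density $k(r,\cdot)$, uniformly for $r\in\operatorname{supp}g$.

By (B)(iii), $L+E'=\mathbb R^D$. Write $E'=E^1\oplus E^2$ with $E^2=L\cap E'$, so that $\mathbb R^D=L\oplus E^1$. Factor Lebesgue measure on $E'$ as $dv^1dv^2$, where $dv^1$ projects to Lebesgue measure on $L^\perp$. For fixed $r_{K\setminus B}$ and $v^2$, replace the variables $(r_B,v^1)$ by

$$y=z+u(x'(0,r)-b')+\sqrt u\,(v^1+v^2).$$

The Jacobian is $\operatorname{vol}_B\,u^{(D+n)/2}$. Hence (7.5) equals

$$\frac1{\operatorname{vol}_B}\iiint F(y)\,g(r)\,k_u(r,v^1+v^2)\,dy\,dv^2\,dr_{K\setminus B}.$$

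The integrand is at most $CF(y)e^{-a|v^2|}$, and $r_{K\setminus B}$ ranges over a bounded set. This gives the uniform bound. If $z=o(\sqrt u)$, then $v^1\to0$ and $r$ tends to the corresponding point $r^*$ of $A_K$. Finally, $\int k(r^*,v^2)\,dv^2$ is the marginal density on $L^\perp$ at 0, which is $\det(2\pi S(0,r^*))^{-1/2}$. $\square$

For the renewal theorem, put $\hat s=s/u$ if $\kappa=0$ and $\hat s=s$ if $\kappa>0$. Let $\mu_J$ be the probability measure proportional to $\nu_J$. When $\kappa>0$, replace its first coordinate, which is zero, by an independent variable with law $\operatorname{Gam}_{|J|+1}$. With $F$ and $z_u$ as above and $y''$ fixed, write

$$\mathcal R_u[\Phi]=\int_0^\infty e^{-\kappa s}\,\mathbb E^\theta\big[F(X_s'-ub'-z_u)\,\Phi_s;\ X_s''>ub''+y''\big]\,ds.$$

PROPOSITION 7.4 (Renewal theorem). *For each scenario $J$ and each bounded continuous $g$,*

$$\mathcal R_u\big[g(\hat s,\rho/u)1_{\mathcal E_J(s)}\big]=\Gamma_J(u)\int F\cdot\int g\,d\mu_J+o(\Gamma(u)).\tag{7.6}$$

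*Moreover, $\mathcal R_u[1-\sum_J1_{\mathcal E_J(s)}]=o(\Gamma(u))$.*

PROOF. Times $s>T_u$ contribute less than any power of $u$. For $\kappa>0$ this is clear. For $\kappa=0$ it follows from

$$\mathbb P^\theta(\theta\cdot X_s\le2u\,\theta\cdot b)\le e^{u\theta\cdot b+s\varphi(\theta/2)}.$$

The event that (7.1) fails for $\varepsilon=\varepsilon_*$ contributes $O(u^{1-N})=o(\Gamma(u))$.

Divide what remains according to the set $K$ of channels with a large jump by time $s$. Put $t=s/u$ if $\kappa=0$, and $t=0$ otherwise. For large $u$, (7.2) applies to $(t,\rho(s)/u)$. So $\Delta_K\ne\varnothing$, all large jumps have lengths in $[\delta u,Cu]$, and $t>\eta$ if $\kappa=0$.

We use the multivariate Mecke formula [15]. Sum a functional over all choices of one large jump from each channel $j\in K$ before time $s$. The mean of this sum is obtained by adding independent jumps $ur_j\xi_j+\sqrt{ur_j}\,\omega_j$ to $X$, at uniform times in $[0,s]$, and integrating against

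$$s^{|K|}\prod_{j\in K}uf_j(ur_j)1_{\{r_j>\delta\}}\,dr_j.$$

Multiply this measure by $e^{-\kappa s}ds$. By regular variation, uniformly for $r\in(\delta,C]^K$, the result is

$$(1+o(1))\,W_K(u)\,u^{(D+n)/2}\prod_{j\in K}r_j^{-\gamma_j}\,dr\times\begin{cases}t^{|K|}\,dt,&\kappa=0,\\ s^{|K|}e^{-\kappa s}\,ds,&\kappa>0.\end{cases}\tag{7.7}$$

If $\kappa=0$, Lemma 7.2 evaluates integrals against (7.7). If $\kappa>0$, apply Lemma 7.3 conditionally on $X$, with $z=X_s'-z_u$, and use dominated convergence.

In both cases, restricting to $\mathcal B_u$ gives $o(W_K(u))$. For $\kappa>0$ this follows from the uniform bound in Lemma 7.3. Indeed, the conditions on $X$ in $\mathcal B_u$ have probability tending to 0, and the condition on the $\omega_j$ has probability smaller than any power of $u$.

There is always at least one choice of jumps, so the contribution of $K$ is $O(W_K(u))$. If $K$ is not a scenario, it strictly contains a scenario $J$. Then $W_K=o(W_J)$, because $u^2f_j(u)\to0$ when $\kappa=0$ and $uf_j(u)\to0$ when $\kappa>0$.

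Now let $K=J$ be a scenario. Outside $\mathcal B_u$, the path with the added jumps belongs to $\mathcal E_J(s)$ for large $u$. So the paths with $K=J$ that are not in $\mathcal E_J(s)$ contribute $o(W_J(u))$. This proves the last assertion.

On $\mathcal E_J(s)$ the choice of jumps is unique, and the Mecke formula is exact. By (7.2), we may insert a continuous cutoff that equals 1 within distance $\eta$ of $\Delta_J$. We take it to have compact support on which all $r_j>\delta$, and on which $0<t<C_0$ if $\kappa=0$. Outside $\mathcal B_u$, the position of the path at time $s$ is $u\,x(t,r)+o(u)$. So the indicator of $\{X_s''>ub''+y''\}$ lies between continuous functions of $(t,r)$ that approximate the indicators of $\{x''>b''\}$ and $\{x''\ge b''\}$. By Lemma 3.6, these two indicators agree $\sigma_J$-almost everywhere. Lemmas 7.2 and 7.3, with (7.7) and (3.4), now give (7.6). $\square$

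We return to $\mathbb P$ and write $\Psi(u)=e^{-u\theta\cdot b}\Gamma(u)$. It suffices to prove the theorems of Section 4 along sequences on which every ratio $\Gamma_J(u)/\Gamma(u)$ has a limit $p_J$. We fix such a sequence.

COROLLARY 7.5. *For each $y\in\mathbb R^d$, the measure*

$$\frac1{\Psi(u)}\int_0^\infty\mathbb P\big(X_s-ub\in dz,\ (\hat s,\rho/u)\in\cdot\,,\ \mathcal E_J(s)\big)\,ds,$$

*restricted to $z>y$, converges weakly to $p_J1_{\{z'>y'\}}e^{-\theta\cdot z}dz'\otimes\delta_\infty(dz'')\otimes\mu_J$. Here the coordinates of $z''$ range over $(-\infty,\infty]$. The corresponding mass outside $\bigcup_J\mathcal E_J(s)$ tends to 0.*

PROOF. Convergence on bounded sets of $z'$ follows from (2.1) and Proposition 7.4. The limit in (7.6) does not depend on $y''$, so the mass concentrates at $z''=\infty$.

It remains to prove tightness in $z'$. Since $z_u=o(\sqrt u)$ is arbitrary, the tilted mass of a unit cube centered in $|z'|\le u^{1/3}$ is $O(\Gamma(u))$, uniformly. The weights $e^{-\theta\cdot z}$ are summable over the cubes meeting $\{z'>y'\}$. On the rest of that orthant, $\theta\cdot z\ge au^{1/3}$. The measure $\int_0^\infty e^{-\kappa s}\mathbb P^\theta(\theta\cdot X_s\in\cdot)\,ds$ is uniformly bounded on unit intervals. So this region contributes $O(e^{-au^{1/3}})=o(\Gamma(u))$. $\square$

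PROOF OF THEOREM 4.1. Put

$$O_v(z)=\int_0^v1_{\{z+X_s>0\}}\,ds,\qquad 0\le v\le\infty,$$

allowing $z''=\infty$. For almost every $z'$, the path $z'+X'$ a.s. spends no time on the boundary of the orthant. Since $\theta\cdot X_s\to-\infty$, it follows that $O_v$ is a.s. continuous at $(z',\infty)$. The bounded test functions used below are therefore continuous almost everywhere for the limit measures of Corollary 7.5.

Observe $X$ at the times of an independent Poisson process of rate $q$. Let $\psi_q(u,y)$ be the probability that $X_s>ub+y$ at some observation. There are finitely many such observations. Decomposing at the last one gives

$$\psi_q(u,y)=q\int_0^\infty\mathbb E\big[h(X_s-ub-y);X_s-ub>y\big]\,ds,\qquad h(z)=\mathbb Ee^{-qO_\infty(z)}.\tag{7.8}$$

By Corollary 7.5, $\psi_q(u,y)/\Psi(u)\to e^{-\theta\cdot y}C_q$. Clearly $0<C_q<\infty$, and $C_q$ increases with $q$ because $\psi_q$ does.

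Let $\mathbf e_q$ be an independent exponential time of rate $q$, and put $p(q,\varepsilon)=\mathbb P(X_{\mathbf e_q}>-\varepsilon\mathbf 1)$. This tends to 1 as $q\to\infty$. Since $X_{\tau(u)}\ge ub$, the strong Markov property gives

$$\psi_q(u,0)\le\psi(u)\le\psi_q(u,-\varepsilon\mathbf 1)/p(q,\varepsilon).\tag{7.9}$$

So all limit points of $\psi/\Psi$ lie between $C_q$ and $e^{\varepsilon\theta\cdot\mathbf 1}C_q/p(q,\varepsilon)$. The upper bound for one large $q$ shows that $C_\theta=\lim_qC_q$ is finite. Letting $q\to\infty$ and then $\varepsilon\to0$ proves (4.1).

Now let $\kappa>0$. Define $C_q(v)$ by (4.2) with the time integral stopped at $v$, and put

$$\Xi_q(v)=\int_{\mathbb R^D}e^{-\theta\cdot z}\big(1-\mathbb Ee^{-qO_v(z,\infty)}\big)\,dz.$$

Decompose at the last observation in the orthant before $v$, translate $z$, and use $\mathbb Ee^{\theta\cdot X_s}=e^{-\kappa s}$. This yields

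$$\Xi_q(v)=\int_0^ve^{-\kappa s}C_q(v-s)\,ds.\tag{7.10}$$

The orthant is open and the paths are right continuous, so $\Xi_q\uparrow\Xi$. Taking $v=\infty$ gives $C_\theta=\kappa\,\Xi(\infty)$. $\square$

PROOF OF THEOREM 4.2. After time $\tau(u)$, the process spends a fixed positive mean time within distance $1/2$ of $X_{\tau(u)}$. So Corollary 7.5, with $y=-\mathbf 1$, proves the assertion about $X''$. It also shows that the measures

$$G_u=\mathbb P\big(X'_{\tau(u)}-ub'\in\cdot\,,\ \tau(u)<\infty\big)/\Psi(u)$$

are tight. Their masses tend to $C_\theta$.

Let $F\ge0$ be continuous with compact support. Then $UF(z)=\int F(z+x)U(dx)$ is bounded and continuous, and

$$\int UF\,dG_u=\frac1{\Psi(u)}\,\mathbb E\int_{\tau(u)}^\infty F(X_s'-ub')\,ds.\tag{7.11}$$

Let $N_q(u,y)$ denote the right side with $\tau(u)$ replaced by the first observation at which $X>ub+y$. Decompose at the last such observation before $s$. Corollary 7.5 gives

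$$N_q(u,y)\to q\int_{z>y'}e^{-\theta\cdot z}\,\mathbb E\int_0^\infty F(z+X_s')\,e^{-qO_s(z-y',\infty)}\,ds\,dz.$$

Substitute $x=z+X_s'$, reverse time on $[0,s]$, and use (2.1). The limit becomes

$$\int_{\mathbb R^D}F(x)e^{-\theta\cdot x}\,\mathbb E^\theta\Big[1-\exp\Big(-q\int_0^\zeta1_{\{X_v'<x-y'\}}\,dv\Big)\Big]dx.$$

As $q\to\infty$, the expectation increases to $\mathbb P^\theta(X_s'<x-y'\text{ for some }s<\zeta)$.

Considering the first observation after $\tau(u)$, as in (7.9), we obtain

$$N_q(u,0)\le\int UF\,dG_u\le N_q(u,-\varepsilon\mathbf 1)+\frac{\psi(u)}{\Psi(u)}\Big(\frac{\|F\|_\infty}q+(1-p(q,\varepsilon))\|UF\|_\infty\Big).$$

Let $u\to\infty$, then $q\to\infty$, then $\varepsilon\to0$. It follows that every weak limit point of $G_u$ has the form $C_\theta G$, with $G$ satisfying (4.3).

Finally, $G*U$ determines $G$. Indeed,

$$G*U-G*U*\mathbb P(X_t'\in\cdot)=\int_0^tG*\mathbb P(X'_s\in\cdot)\,ds,$$

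and we may divide by $t$ and let $t\downarrow0$. $\square$

PROOF OF THEOREM 4.3. (i) Let $\tau_q$ be the last observation at which $X>ub$. Given ruin, it exists with probability tending to $C_q/C_\theta$. Insert a functional of the past into (7.8). By Corollary 7.5,

$$\mathbb E\big[g(\hat\tau_q,\rho/u);\mathcal E_J(\tau_q)\big]/\Psi(u)\to C_q\,p_J\int g\,d\mu_J.\tag{7.12}$$

The same corollary lets us impose $\theta\cdot(X_{\tau_q}-ub)\le\sqrt u$ at no cost. Then $\theta\cdot(X_{\tau_q}-X_{\tau(u)})\le\sqrt u$. On $\mathcal E_J(\tau_q)$, the left side of this inequality equals

$$(\tau_q-\tau(u))\,\theta\cdot m+\sum_{j:\,s_j>\tau(u)}\rho_j\,\theta\cdot\xi_j+o(u).$$

Hence, for large $u$, all the large jumps have occurred by time $\tau(u)$, and $\mathcal E_J(\tau(u))$ holds. If $\kappa=0$, we also get $\tau_q-\tau(u)=o(u)$. If $\kappa>0$, then $\tau_q$ is tight by (7.12), so $\tau(u)/u\to0$.

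The events $\mathcal E_J(\tau_q)$ cover the ruin event up to conditional probability $1-C_q/C_\theta+o(1)$. Letting $q\to\infty$ proves (4.4).

(ii) Use (7.8) with observations restricted to $[0,T]$. By Corollary 7.5 and (7.10), the probability of an observation with $X>ub+y$ by time $T$, divided by $\Psi(u)$, tends to

$$e^{-\theta\cdot y}\sum_Jp_J\int_0^TC_q(T-s)\operatorname{Gam}_{|J|+1}(ds)=e^{-\theta\cdot y}\kappa\sum_Jp_J\int_0^T\Xi_q(T-s)\operatorname{Gam}_{|J|}(ds).$$

The comparison (7.9) holds for $\mathbb P(\tau(u)\le T)$. In the upper bound we use the horizon $T+\varepsilon$ and replace $p(q,\varepsilon)$ by $\mathbb P(\mathbf e_q\le\varepsilon,\ X_{\mathbf e_q}>-\varepsilon\mathbf 1)$. Since $|J|\ge1$, the convolution of $\Xi$ with $\operatorname{Gam}_{|J|}$ is continuous. Letting $q\to\infty$ and then $\varepsilon\to0$ gives (4.5). $\square$

PROOF OF PROPOSITION 5.1. Since $\mathcal D_0$ is open, the tilt of $\Pi_0$ by any $\theta\in\mathcal D_0$ has an exponential moment off the unit ball. For any other term, put $\chi(y)=\lambda(y)-\theta\cdot My$. If $\chi$ is somewhere negative, the tilted term has infinite mass. If $\chi$ is positive off the origin, then $\chi(y)\ge a|y|$, and the tilted term can be included in $\Lambda_0$.

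Suppose the term is active. The Hessian condition makes $\lambda$ convex, and shows that $\chi$ vanishes on exactly one ray. Let $y_0$ be the unit vector on that ray, and let $H$ be the Hessian of $\lambda$ at $y_0$, restricted to $y_0^\perp$. Write $y=ry_0+\sqrt r\,w$ with $w\perp y_0$, so that $dy=r^{(p-1)/2}dr\,dw$. Consider the region $r>r_0$, $|w|\le\sqrt r$, with $r_0$ large.

Outside this region $\chi(y)\ge a|y|-C$, and that part goes into $\Lambda_0$. Inside it, $\chi(y)=r\chi(y_0+w/\sqrt r)\ge a|w|^2$ and $\ell(y)\le C\ell_0(r)$. As $r\to\infty$, locally uniformly in $w$,

$$\chi(y)\to\tfrac12w\cdot Hw,\qquad \ell(y)/\ell_0(r)\to\ell_1(y_0).$$

This part is therefore a channel in $\mathbb R^p$, with covariance $H^{-1}$ and

$$f(r)\sim\ell_1(y_0)(\det H)^{-1/2}(2\pi r)^{(p-1)/2}\ell_0(r).$$

Its image under $M$ is a channel with $\xi=My_0$ and $E=M(y_0^\perp)$. Also $\theta\cdot\xi=\lambda(y_0)>0$.

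The set $\mathcal D_i$ is the preimage under $M^{\mathsf T}$ of the convex set with support function $\lambda$. That set has the origin in its interior, and its normal cone at $M^{\mathsf T}\theta$ is generated by $y_0$. So the normal cone of $\mathcal D_i$ is generated by $\xi$. Finally, $M^{\mathsf T}\theta=\nabla\lambda(y_0)$. For $p\ge2$, $\nabla\lambda$ is a $C^1$ embedding of the unit sphere, so its inverse is Lipschitz. For $p=1$, $\xi$ is constant. $\square$

PROOF OF THEOREM 5.2. The function $\varphi$ is finite near 0. By admissibility, $\Theta$ is a closed convex set containing no ray, so it is compact. It also contains a positive interior point of $\mathcal D$ at which $\varphi<0$. Hence a Lundberg vector exists and is nonzero.

For fixed $c$, apply Alexandrov's theorem [20] to the support function of $\Theta$. Outside a null set of $b$, the maximizer $\theta(b)$ is unique and is differentiable as a function of $b$.

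Let $\mathcal D_+=\mathcal D\cap[0,\infty)^d$, which does not depend on $c$. The sets in this intersection have a common interior point. So the normal cone of $\mathcal D_+$ at $\theta$ is generated by the active $\xi_j$ and the $-e_i$, $i\notin I$; see [19], Section 23.

*Critical pairs.* Call $(c,b)$ *critical* if $\varphi(\theta)=0$ and $\theta$ maximizes $\theta\cdot b$ over all of $\mathcal D_+$. For almost every $b$ there is at most one maximizer over $\mathcal D_+$, by almost everywhere differentiability of its support function. This maximizer is nonzero and does not depend on $c$. The equation $\varphi(\theta)=0$ then confines $c$ to a hyperplane. By Fubini's theorem the critical pairs form a null set, and we discard them.

*Conditions* (A), (B)(ii) *and* (B)(iii). Slater's condition holds, so there is a multiplier $t\ge0$ with $\kappa t=0$ such that $\theta$ maximizes $v\cdot b-t\varphi(v)$ over $v\in\mathcal D_+$; see [19], Section 28.

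If $\kappa>0$, then $t=0$, so $b$ is normal to $\mathcal D_+$ and $\Delta\ne\varnothing$.

If $\kappa=0$, then $t>0$, as the pair is not critical. Differentiating along the segment from $\theta$ to $v$ gives

$$t\,\mathbb E^\theta[(v-\theta)\cdot X_1]\ge(v-\theta)\cdot b,\qquad v\in\mathcal D_+.$$

Taking $v=0$ shows that $\mathbb E^\theta\theta\cdot X_1<\infty$. Every active term therefore has $\gamma\ge2$, and hence $\gamma>2$. So $m$ exists, and the inequality says that $b-tm$ is normal to $\mathcal D_+$. Thus $\Delta\ne\varnothing$. A point of $\Delta$ with $t=0$ would make the pair critical.

With Proposition 5.1, this proves (A) and (B)(ii). If (B)(iii) fails, then $b'$ lies in a proper subspace of $\mathbb R^D$ spanned by the projected ranges of some of the maps $M$. There are finitely many choices of $I$ and of such subspaces, so these $b$ form a null set.

*Condition* (B)(i). Fix $c$. If the condition fails, then $b$ lies in the span of a family $\mathcal G$ of generators, namely those with positive coefficient at some point of $\Delta$, and some generator $v$ is outside this span. By (B)(ii), $m\in\mathcal G$ whenever $m$ is a generator. So $v$ is some $\xi_j$ or $-e_i$, and is a Lipschitz function $v(\theta)$ of $\theta$.

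There are finitely many choices for the labels of $\mathcal G$ and $v$. Suppose that one choice occurs for a set of $b$ of positive measure. Since $\theta(b)$ is differentiable almost everywhere, it is Lipschitz on a compact subset $S_0$ of that set with positive measure. For all small $s>0$, the map

$$b\mapsto b+s\,v(\theta(b))$$

is bi-Lipschitz on $S_0$, so its image $S_s$ has positive measure. As $v$ is an outer normal, $\theta(b)$ is also a maximizer for the image point.

Suppose a point with a unique maximizer lies in both $S_s$ and $S_{\tilde s}$, and comes from $b$ and $\tilde b$ respectively. Then $\theta(b)=\theta(\tilde b)$, so $b$ and $\tilde b$ have the same generators. Therefore

$$(s-\tilde s)v=\tilde b-b\in\operatorname{span}\mathcal G,$$

which forces $s=\tilde s$. The sets $S_s$ are thus uncountably many sets of positive measure that are disjoint outside one null set. This is impossible. So (B)(i) holds for almost every $b$ with $(c,b)$ not critical, and Fubini's theorem completes the proof. $\square$
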